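\documentclass{llncs}
\usepackage{amsmath,amssymb,cite,microtype,hyperref}
\newcommand{\sz}{\operatorname{size}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Near-Linear Upper Bound on Parametric Minimum Spanning Trees of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph of bounded treewidth with $n$ vertices and $m$ edges, whose edge weights vary linearly with a parameter, has $O(mn^\varepsilon)$ minimum spanning trees over all parameter values, for every $\varepsilon>0$. The factor $n^\varepsilon$ cannot be made polylogarithmic, even for series-parallel graphs.
\end{abstract}

\section{Introduction}

Suppose that each edge weight of a connected graph is a linear function of a real parameter. As the parameter increases, the minimum spanning tree passes through a finite sequence of trees, the \emph{parametric minimum spanning trees}~\cite{Gus}. How long can this sequence be? For $n$ vertices and $m$ edges, Dey~\cite{Dey} proved the upper bound $O(mn^{1/3})$. His argument applies to all matroids, and for them it is tight~\cite{Epp98}. For graphs, Eppstein~\cite{Epp21} proved the lower bound $\Omega(m\log n)$, starting from graphs of treewidth two with $\Omega(n\log n)$ trees. To our knowledge, even for those graphs no upper bound better than $O(n^{4/3})$ has been published. We determine the exponent for every fixed treewidth: the number of trees is $O(mn^\varepsilon)$ for all $\varepsilon>0$. We also construct series-parallel graphs with $n2^{\Omega(\sqrt{\log n})}$ trees.

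The upper bound extends to matroids of bounded branchwidth. Both bounds also apply to the parametric bottleneck path problem, for which Eppstein~\cite{Epp21} asked whether the lower bound $\Omega(m\alpha(n))$ could be improved. In particular, an expression that combines $n$ linear functions of one variable by $\min$ and $\max$, using each once, has $n^{1+o(1)}$ breakpoints. The closest related problem is the planar $k$-set problem, which is the case of uniform matroids. There, a recent manuscript of OpenAI~\cite{OAI} improves Dey's exponent, and Gu~\cite{Gu} has announced a bound of $n^{1+o(1)}$. Holmsen and Lee~\cite{HL} show that such a bound fails for pseudolines. We know Gu's result only through their account, and have not compared its proof with ours. We use none of these results, and know no reduction of our problem to $k$-sets.

Our main idea is adapted from the high entropy method of Einsiedler and Katok~\cite{EK} in homogeneous dynamics, in which a measure that spreads along two noncommuting directions is shown to be invariant under their commutator. A counterexample with the largest possible exponent must look similar at most scales. We deduce that its breakpoints spread in two ways: along the lines that graph the weight functions, and among different slopes at nearly the same point. A martingale argument makes these two kinds of spreading nearly independent. Moving along a line, turning, moving back, and turning back produces a vertical translation. So the heights of the breakpoints are evenly spread at almost every scale, and this requires more lines than the counterexample has.

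\section{Background and preliminaries}

We call the parameter $x$, and identify each weight function with its graph. We work with a matroid on a set $E$ of $m$ lines. After a perturbation, which loses no optimal bases, all slopes are distinct and all crossings have distinct $x$-coordinates. The \emph{angle} of a crossing is the absolute difference of its two slopes. By the greedy algorithm, the minimum-weight basis changes only at a crossing, where it may replace the line of larger slope by the other one.

A \emph{chain} over an interval is a concave piecewise linear function on its closure. As in Dey's proof, we obtain chains by following basis elements through their replacements. All parameter intervals below are bounded and open.

The \emph{connectivity} of a set $P\subseteq E$ is
\[
\conn(P)=\operatorname{rank}(P)+\operatorname{rank}(E\setminus P)-\operatorname{rank}(E).
\]
It is subadditive and invariant under complementation. We say that the matroid has \emph{branchwidth} at most $w$ if $E$ is the leaf set of a tree of maximum degree three in which every edge cuts off a set of connectivity at most $w$. The graphic matroid of a multigraph of treewidth $w$ has branchwidth at most $w+1$~\cite{RS}.

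A \emph{hierarchy} of width $q$ is a rooted binary tree of sets of connectivity at most $q$. Its root is $E$, its leaves are the singletons, and every other node is partitioned by its children. The following balancing argument is standard.

\begin{lemma}\label{lem:balance}
A matroid of branchwidth $w$ has a hierarchy of width $4w$ and depth $O(\log m)$.
\end{lemma}

\begin{proof}
Split the given tree recursively by deleting edges. If a subtree touches at most three deleted edges, split it so that each part has at most $3/4$ of its nodes. If it touches four, split it so that each part receives two of them. The elements in each subtree then form a set of connectivity at most $4w$. Discard empty sets and repetitions.\qed
\end{proof}

\section{Strands and windows}

Fix a hierarchy of width $q$. Between crossings, each line $e$ of a node $P$ has a \emph{status} at $P$. It is \emph{out} if it is spanned by the lighter lines of $P$. It is \emph{in} if it is not spanned by these lines together with $E\setminus P$. Otherwise it is \emph{open}. The lines that are not out form the optimal basis of the restriction to $P$. Those that are in form the optimal basis after $E\setminus P$ is contracted. Hence exactly $\conn(P)$ lines are open. A line that is in or out at $P$ has that status at every ancestor of $P$.

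Suppose that $e$ crosses $e'$, and that $e$ has the larger slope. Each of these two nested bases stays fixed or replaces $e$ by $e'$. So either no status at $P$ changes, or the two lines \emph{exchange} distinct statuses, with $e$ moving down in the order in, open, out.

An exchange carries over to every ancestor of $P$, in the sense that each line's status there after the crossing is the other's status before it. Indeed, one of the exchanged statuses is in or out, and is inherited by the ancestor. So either the lines exchange at the ancestor too, or both have that status throughout.

We call an exchange an \emph{event} at the lowest node where it occurs. At an event, both lines are open in the children containing them, because their statuses in those children do not change.

Follow a line that is open at $P$, switching to its partner whenever it takes part in an exchange at $P$. This traces $\conn(P)$ continuous piecewise linear functions, the \emph{strands} of $P$. A strand of an internal node runs along strands of its children, and moves from one of them to another only at an event at that node.

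A strand $f$ of $P$ is \emph{bent} on an interval $I$ if it has a vertex in $I$. In this case, form a graph on the strands of the children of $P$, joining two if they cross at an event at $P$ in $I$. The \emph{inputs} of $f$ are the members of the component along which $f$ runs.

The \emph{window} $W(f,I)$ is the smallest set of strands that contains $f$ and the inputs of each of its bent members. Its \emph{lines} are those followed by its strands in $I$. Its \emph{events} are, for each bent member, the events in $I$ at that member's node between its inputs. Fix a constant $\lambda>1$, and put
\[
\sz(f,I)=\sum_{g\in W(f,I),\ g\text{ bent on }I}\lambda^{\operatorname{depth}(g)},
\]
where depth is measured from the node of $f$.

\begin{lemma}\label{lem:window}
Let $f$ be bent on $I$, and let $z=\sz(f,I)$.
\begin{enumerate}
\item[(a)] If $g\in W(f,I)$ is bent on $I'\subseteq I$, then the strands, lines and events of $W(g,I')$ belong to $W(f,I)$.
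\item[(b)] The window has at most $2qz$ lines. Every vertex in $I$ of one of its strands is one of its events. Any two of its lines are linked by a sequence of its events.
\item[(c)] There are $O(z)$ chains over $I$, made of lines of the window, whose vertices include all its events. The constant depends only on $q$ and $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. For (b), descend through inputs. Every line is eventually found on an unbent strand, and each bent strand has at most $2q$ inputs. A vertex of a strand is either an event between its inputs or a vertex of an input. Thus events link the consecutive lines of each strand. They also link the inputs of each bent strand, which shares a line with one of these inputs.

For (c), fix a bent $h\in W(f,I)$. At each $x$, \emph{mark} a line if, for some bent $g\in W(h,I)$, it lies on an input of $g$ and has status in at the node of $g$. In a second marking, also mark the lines that lie on inputs of $h$ and are open at the node of $h$.

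Marks can change only at an event, say between $e$ and $e'$ at $P$, with $e$ of larger slope. Suppose first that it is not an event of $W(h,I)$. Then neither line is marked at $P$, and by (b) no strand bending there belongs to $W(h,I)$. So neither line is marked before or after the crossing.

Now suppose that it is an event of $W(h,I)$. Because exchanges carry over to ancestors, each line is marked afterwards exactly when the other was marked before. Before the crossing, either $e$ is in at $P$ and marked, or $e'$ is out at $P$ and unmarked. So the marked set stays fixed or replaces $e$ by $e'$.

The marks therefore trace chains. Each event at the node of $h$ between its inputs is a vertex of a chain in one of the two markings. The number of chains is at most twice the number of lines of $W(h,I)$. Summing over $h$ gives $O\bigl(\sum_g(\operatorname{depth}(g)+1)\bigr)=O(z)$ chains, where $g$ ranges over the bent strands of $W(f,I)$.\qed
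\end{proof}

Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:main}
For fixed $q$, $\lambda>1$ and $\varepsilon>0$, a strand $f$ that is bent on $I$ has $O(\sz(f,I)^{1+\varepsilon})$ vertices in $I$.
\end{proposition}

\section{Special slopes}

The coordinates of an arrangement can have wildly different magnitudes. The next lemma will let us pass from counts of vertices to estimates of distances.

A \emph{splitter tree} for at most $r^H$ real numbers is a recursive partition of $\mathbb R$ into intervals, of depth $H$. Each internal node is cut by fewer than $r$ \emph{splitters}, none equal to a given number, and each leaf contains at most one distinct given number. A splitter is \emph{attached} to the numbers in the node that it cuts. Each number has at most $rH$ attached splitters.

\begin{lemma}\label{lem:special}
Given at most $r^H$ points in the plane, we can assign at most $(rH)^2$ \emph{special slopes} to each so that the following holds. Consider a left-to-right polygonal path on more than $9^H$ of the points, with edge slopes in $[\alpha_1,\alpha_2]$, where $\alpha_1>0$. Then some vertex of the path has a special slope in $[\alpha_1/4,4\alpha_2]$.
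\end{lemma}

\begin{proof}
Build a splitter tree for each coordinate. The special slopes of $(x,y)$ are the ratios $|y-y^*|/|x-x^*|$, for $x^*$ attached to $x$ and $y^*$ attached to $y$.

Consider a path with no vertex of the required kind, whose two coordinates lie in nodes of heights $i$ and $j$. We show that it has at most $3^{i+j}$ vertices. This is clear if $i$ or $j$ is zero. Otherwise, consider the splitters of these two nodes. Suppose that the path crosses an $x$-splitter, a $y$-splitter and an $x$-splitter at points $(x_k,y_k)$, with $x_1\le x_2\le x_3$.

The first vertex $(x,y)$ has the special slopes
\[
\frac{y_2-y}{x_1-x}\ge\alpha_1\qquad\text{and}\qquad\frac{y_2-y}{x_3-x}\le\alpha_2 .
\]
The first must exceed $4\alpha_2$, which gives $x_3-x<\frac43(x_3-x_1)$. The second must be less than $\alpha_1/4$, which then gives $y_2-y_1<\alpha_1(x_3-x_1)/3$. The last vertex gives the same bound on $y_3-y_2$. These bounds contradict $y_3-y_1\ge\alpha_1(x_3-x_1)$.

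So cutting the path at its first and last crossings of $x$-splitters leaves at most three parts, each confined to a child of one of the two nodes. Apply induction.\qed
\end{proof}

\section{A tree of intervals}

Fix $q$ and $\lambda$. Let $\kappa$ be the supremum of the exponents $k$ for which $\sz(f,I)=\Omega(N^k)$ holds over all windows of all hierarchies of width $q$. Here $N$ is the number of vertices of $f$ in $I$. Lemma~\ref{lem:window}(b) gives $\kappa\ge1/2$. Until Proposition~\ref{prop:main} is proved, we assume for a contradiction that
\[
\sigma=1-\kappa>0 .
\]

A \emph{system} of base $T$ and depth $d$ consists of a rooted tree of intervals and strands $g_0,\dots,g_d$, with these properties. The root has level $0$ and the leaves have level $d$. Every interval at level $j-1$ has the same number $t_j\le T$ of children, which are disjoint subintervals. The strand $g_j$ is bent on every interval at level $j$. Finally, $g_{j-1}\in W(g_j,I)$ for every interval $I$ at level $j-1$.

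\begin{lemma}\label{lem:system}
Let $\eta>0$ be small and let $C$ be a positive integer. For every large $T$, there are systems of base $T$ and arbitrarily large depth $d$, divisible by $C$, in which all but $\eta d/C$ levels $i<d$ have the following property. For all $j>i$ and every interval $I$ at level $i$,
\[
t_{i+1}\cdots t_j\ge T^{(1-2\eta)(j-i)}\qquad\text{and}\qquad \sz(g_j,I)\le T^{(\kappa+3\eta)(j-i)}.
\]
\end{lemma}

\begin{proof}
Take $\varepsilon$ small in terms of $\sigma,\eta,C$, and then $T$ large. By the definition of $\kappa$, for arbitrarily large multiples $d$ of $C$ there is a strand $f$ with at least $T^d$ vertices in an interval $I_0$ and with $\sz(f,I_0)\le T^{(\kappa+2\varepsilon)d}$. Cut $I_0$ into $T^d$ intervals on which $f$ is bent, and group them consecutively into a complete $T$-ary tree.

For a leaf with ancestors $I_d\subset\dots\subset I_0$, run the following random process, starting from $j=d$ and $g_d=f$. If some $u\in[1,j]$ has $\sz(g_j,I_{j-u})>T^{(\kappa+\eta)u}$, take the largest such $u$ and call the step \emph{long}. Otherwise take $u=1$ and call the step \emph{short}. Put $z=\sz(g_j,I_{j-u})$. Choose a bent strand $g_{j-u}$ of this window, with probability $\lambda^{\operatorname{depth}}/z$, and continue from level $j-u$ until reaching level $0$.

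The \emph{record} of the process lists its step lengths, step types and strands. When a record is possible for a leaf, it has probability $\lambda^D/\prod z$, where $D$ is the depth of $g_0$ below $f$. The strand $g_0$ is a bent member of $W(f,I_0)$, so $D\le d\log_\lambda T$. At most $\binom{D+d}{d}(4q)^d\le T^{\varepsilon d}$ records end in a given $g_0$. So the sum of $\lambda^D$ over all records is at most $T^{(\kappa+3\varepsilon)d}$. The probabilities, summed over records and leaves, total $T^d$. Hence there is a record, possible for a set $\Omega$ of leaves, with
\[
Z=\sum_{\omega\in\Omega}\prod\frac1z\ \ge\ T^{(\sigma-3\varepsilon)d}.
\]

For $\omega\in\Omega$ and a step from $j$ to $j-u$, let $\nu$ count the intervals at level $j$ in $I_{j-u}$ that contain members of $\Omega$. The strand $g_j$ is bent on all of them, so $z\ge T^{-\varepsilon}\nu^{\kappa-\varepsilon}$. The numbers $\pi(\omega)=\prod 1/\nu$ sum to one. H\"older's inequality gives
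\[
Z\le T^{\varepsilon d}\sum_\omega\pi(\omega)^{\kappa-\varepsilon}\le T^{\varepsilon d}|\Omega|^{\sigma+\varepsilon},
\]
and so $|\Omega|\ge T^{(1-5\varepsilon/\sigma)d}$. Also $Z=\sum_\omega\pi(\omega)\prod\nu/z$. Here $\nu/z\le T^{\sigma+2\varepsilon}$ for a short step, and $\nu/z\le T^{(\sigma-\eta)u}$ for a long one. So the long steps have total length at most $5\varepsilon d/\eta$.

At levels skipped by a step, repeat the strand with which that step began. Make the tree of $\Omega$ uniform from the bottom up. At each level, group nodes by their number of children rounded down to a power of two, keep the group with the most children, and trim its nodes to that power of two. This loses a factor of at most $T^\varepsilon$ per level and produces a system.

Call $j$ \emph{poor} if $t_j<T^{1-\eta}$ or if a long step passes from $j$ to $j-1$. There are $O(\varepsilon d/(\sigma\eta))$ poor levels. Exclude $i$ if some range $(i,j]$ has more than $\eta(j-i)$ poor levels. Covering the excluded levels greedily from the left shows that there are $O(\varepsilon d/(\sigma\eta^2))\le\eta d/C$ of them.

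For any other $i$, the first inequality is immediate. So is the second when the step passing from $j$ to $j-1$ is short. Otherwise that step is long and begins at some $j'\ge j$. It ends at a level greater than $i$, because $i+1$ is not poor. Its maximality gives $\sz(g_j,I)\le T^{(\kappa+\eta)(j'-i)}$, and $j'-j\le\eta(j'-i)$ finishes the proof.\qed
\end{proof}

Next we separate the intervals from one another. Throughout, $\rho=1/100$.

\begin{lemma}\label{lem:good}
For every $\eta>0$ there are arbitrarily large $T$, and for each of them arbitrarily deep systems of base $T$, with a set of \emph{good} levels as follows. If $j$ is not good then $t_j=1$. If $j$ is good, then $t_j\ge T^{1-\eta}$, and every interval $I$ at level $j$, with parent $I'$, satisfies
\begin{gather*}
|I|\le T^{-(1-\eta)}|I'|,\qquad |I|\le\rho\dist(I,\partial I'),\\
\sz(g_k,I)\le T^{(\kappa+\eta)(k-j)}\quad\text{for all }k>j.
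\end{gather*}
All but $\eta d$ levels $i$ are \emph{regular}: they are good, and every range $(i,j]$ has at most $\eta(j-i)$ levels that are not good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:system} with $\eta_0$ much smaller than $\eta^2$ and $\sigma$, with $C=\lceil1/\eta_0\rceil$, and with a large base $T_0$. Keeping only the levels divisible by $C$ gives a system of base $T=T_0^C$. In the original numbering, declare such a level $i$ good if both $i-C$ and $i$ have the property in that lemma. At the other levels, keep one child of each interval. The greedy covering argument gives the claim about regular levels.

Let $i$ be good, and let $I'$ be at level $i-C$. It has $t\ge T^{1-2\eta_0}$ children at level $i$. Let $x_0$ be its left endpoint. Represent each line of $W(g_{i+1},I')$ by the point whose coordinates are its negated slope and its value at $x_0$. There are at most $T^{\kappa+5\eta_0}$ such points. Lemma~\ref{lem:special}, with $H=C$, gives them at most $T^{\kappa+8\eta_0}$ special slopes in all.

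Each child $I$ contains at least $T_0^{1-2\eta_0}$ vertices of $g_{i+1}$, which lie on $O(T_0^{\kappa+3\eta_0})$ chains over $I$. One of these chains has more than $9^H$ lines. Their points form a path whose edge slopes lie in $I-x_0$. So $I-x_0$ meets $[\alpha/4,4\alpha]$ for some special slope $\alpha$. For each $\alpha$, only $O(1)$ children with $|I|>\rho\dist(I,x_0)$ can do this.

The right endpoint is symmetric, so at most $t/4$ children are too close to an endpoint. At least $t/2$ children have length at most $2|I'|/t$. Keep $\lceil t/4\rceil$ children that meet both requirements.\qed
\end{proof}

\section{Spreading among slopes}

Fix a system from Lemma~\ref{lem:good}. The constants $c,p,\delta,u_0,u_1,u_2$ introduced below depend only on $\kappa$. We take $\eta$ small in terms of them, then $T$ large in terms of $\eta,q,\lambda$, and finally $d$ large.

Let $\mu$ be the uniform probability measure on the leaves of the system. When measuring an interval by $\mu$, we identify it with its set of leaves. Write $I_j=I_j(\omega)$ for the ancestor of a leaf $\omega$ at level $j$. For regular $i$, each interval at level $i$ has at least $T^{(1-2\eta)u}$ descendants at level $i+u$.

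For each interval at level $j$, fix a line that $g_j$ follows somewhere in it, and write $e_j(\omega)$ for the line fixed for $I_j$. The \emph{line of $\omega$} is $L=e_d(\omega)$, and we call its slope $a$. Primes denote the corresponding objects for a second leaf $\omega'$. Put $W_j=W(g_j,I_{j-1})$, let $\Phi_j$ be the total angle of its events, and define
\[
\theta_i=\theta_i(\omega)=\sum_{i<j\le d}\Phi_j .
\]
This is positive for $i<d$. The line $e_j$ belongs to both $W_j$ and $W_{j+1}$. So by Lemma~\ref{lem:window}(b), any two lines $e,e'$ of $W_{i+1},\dots,W_d$ satisfy
\begin{equation}\label{eq:close}
|\operatorname{slope}e-\operatorname{slope}e'|\le\theta_i,\qquad |e-e'|\le\theta_i|J|\ \text{ on every interval }J\supseteq I_i .
\end{equation}

Put $c=\sigma^2/20$. For a given $u$, call a crossing \emph{$\alpha$-wide} if its angle is at least $T^{-cu}$ times the distance from $\alpha$ to the interval between its two slopes.

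\begin{lemma}\label{lem:wide}
There is a constant $u_0$ with the following property. Let $I$ be at a regular level $i$, and let $j=i+u\le d$ with $u\ge u_0$. There are a level $j'\in[i+u/2,j)$ and a family of chains, each over an interval at level $j'$ in $I$, such that:
\begin{enumerate}
\item[(a)] For every leaf in $I$, each event of $W_j$ is a vertex of a chain over $I_{j'}$.
\item[(b)] For any choice of a number $\alpha_C$ for each chain $C$, the total over $C$ of the number of $\alpha_C$-wide vertices of $C$ is at most $T^{-cu}$ times the number of intervals at level $j-1$ in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, there is a good level $j'=j-v$ with $\sigma u/4\le v\le\sigma u/2$. For each interval $J\subset I$ at that level, take the chains given by Lemma~\ref{lem:window}(c) for $W(g_j,J)$. This proves (a). There are at most $b=O(T^{(\kappa+\eta)v})$ chains per interval and $K\le T^{u-v}b$ in all. Together they use $k=O(T^{(\kappa+\eta)u})$ lines. Put $r=\lceil T^{\eta u}\rceil$ and $H=\lceil1/\eta\rceil$.

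The \emph{magnitude} of $y>0$ is $\lfloor\log_2y\rfloor$. We first bound the number of distinct magnitudes of $\beta-\alpha_C$, for slopes $\beta>\alpha_C$ on $C$, summed over $C$. Smaller slopes are symmetric.

Suppose first that all $\alpha_C$ equal $\alpha$. Subtract $\alpha x$ from every function, represent each chain by a highest point, and apply Lemma~\ref{lem:special} to these points. A line of slope $\beta>0$ on a chain over $J$ passes within vertical distance $\beta|J|$ of the chain's point. Intervals $J,J'$ at level $j'$ with different parents are at distance at least $(|J|+|J'|)/\rho$. So if chains over $J$ and $J'$ both use this line, the segment between their points has slope in $[\beta/2,2\beta]$.

Call a use of the line \emph{special} if the chain's point has a special slope in $[\beta/8,8\beta]$. The other uses of the line lie under at most $9^H$ parents, so there are $O(Tb)$ of them. The special uses on one chain give $O(r^2)$ magnitudes.

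For general $\alpha_C$, build a splitter tree on the $k$ slopes. With at most one exception, each slope $\beta>\alpha_C$ has an attached splitter $\alpha\in[\alpha_C,\beta)$ that is the right endpoint of a node containing $\alpha_C$. Given $C$ and $\alpha$, the magnitude of $\beta-\alpha$ determines that of $\beta-\alpha_C$ up to two choices. Apply the preceding argument for each splitter. A chain is charged for at most $H$ splitters, and a line for at most $rH$. The total number of magnitudes is therefore
\[
O(Kr^2+krTb)\le T^{(1-4c)u}.
\]

The vertices of a chain have slope intervals with disjoint interiors. So each magnitude accounts for $O(T^{cu})$ wide vertices, apart from at most two vertices per chain whose slope intervals contain $\alpha_C$. This gives $O(T^{(1-3c)u})$ wide vertices, whereas $I$ has at least $T^{(1-2\eta)(u-1)}$ descendants at level $j-1$.\qed
\end{proof}

\begin{lemma}\label{lem:decay}
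There is a constant $u_1$ such that, in every interval at a regular level $i$, at least $3/4$ of the leaves have $\theta_{i+u_1}\le\theta_i/2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wide} for all $u>u_1$, with every $\alpha_C$ equal to the slope of $e_i$. Except for a fraction $\sum_{u>u_1}T^{-cu}\le1/4$ of the leaves, no $W_{i+u}$ has a wide event. By \eqref{eq:close}, each of its events then has angle at most $T^{-cu}\theta_i$.

The last good level before $i+u$ is at most $\eta u+1$ levels earlier. So $W_{i+u}$ has at most $2qT^{\eta u+1}$ lines and at most $T^{2\eta u+3}$ events. Thus $\Phi_{i+u}\le T^{3-(c-2\eta)u}\theta_i$. Sum over $u>u_1$.\qed
\end{proof}

We can now find many pairs of leaves whose lines cross nearby, at a controlled angle.

\begin{lemma}\label{lem:pairs}
There are constants $u_2$ and $p>0$ with the following property. Let $i$ and $i+u_2$ be regular, with $i+2u_2<d$, and let $I$ be at level $i$. There is a symmetric measure on pairs of leaves of $I$, with total mass at least $p\mu(I)$ and marginals at most $\mu$, supported on pairs $(\omega,\omega')$ that satisfy
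\begin{equation}\label{eq:pairs}
T\theta_{i+2u_2}(\omega)\le|a-a'|\le3\theta_i(\omega),\qquad |L-L'|\le2|a-a'|\,|I|\ \text{ on }I.
\end{equation}
\end{lemma}

\begin{proof}
Take $u_2\ge\max\{u_0,(3u_1+2)/c\}$ and put $i_2=i+u_2$. Half of the leaves of $I$ satisfy the inequality of Lemma~\ref{lem:decay} at both $i$ and $i_2$. Each of them has $\Phi_j\ge\theta_{i_2}/(2u_1)$ for some $j\in(i_2,i_2+u_1]$. Fix a $j$ that works for a set $G$ of these leaves with $\mu(G)\ge\mu(I)/(2u_1)$.

For each interval at level $j-1$, choose an event of largest angle $\varphi$ in $W_j$, and call it the \emph{anchor} of the leaves in that interval. There are at most $(2qT^{u_1})^2$ events to choose from, so $\varphi\ge T^{-3u_1}\theta_{j-1}$ on $G$. Apply Lemma~\ref{lem:wide} to $I$ and $j$, and assign each anchor to a chain having it as a vertex. This partitions $G$ into sets $G_C$. Give each ordered pair in $G_C$ the mass $\mu(\omega)\mu(\omega')/\mu(G_C)$.

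For such a pair, let $e,e'$ be the lines of larger slope at the two anchors, with slopes $\beta,\beta'$. Discard the pair if the anchor of $\omega$ is $\beta'$-wide or the anchor of $\omega'$ is $\beta$-wide. Choosing each $\alpha_C$ to maximize the number of wide vertices of $C$ shows that the discarded mass is at most $2T^{-cu_2}\mu(I)$. So we may take $p=1/(4u_1)$.

For a remaining pair, $|\beta-\beta'|\ge T^2\theta_{j-1}$ holds for both leaves. By \eqref{eq:close}, so does $|a-a'|\ge T\theta_{j-1}$. The lines $e$ and $e'$ lie on one concave chain, so they cross in $I$. At that crossing, \eqref{eq:close} gives $|L-L'|\le2|a-a'||I|/T$. This implies the bound on $|L-L'|$ throughout $I$.

Finally, both leaves lie in one interval at level $j'\ge i+u_1$. They therefore have the same value of $\theta_i-\theta_{i+u_1}$, and so $\theta_i(\omega')\le2\theta_i(\omega)$. Comparing both slopes with that of $e_i$ gives $|a-a'|\le3\theta_i(\omega)$.\qed
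\end{proof}

\section{Spreading along lines}

Choose two independent randomly shifted systems of dyadic intervals, one for slopes and one for heights. In either system, the \emph{$s$-grid} is the partition whose intervals have length in $(s/2,s]$. It cuts a fixed interval of length $y$ with probability at most $2y/s$. Probabilities below refer to both the random leaf and the grids.

When $i$ and $i+1$ are good, a \emph{fork at level $i$} is a pair $F=(A,B)$ of intervals at level $i+1$ with different parents and a common grandparent, with $A$ on the left. We also write $F$ for their set of leaves. Let $x_F$ be the right endpoint of $A$, and let $\Delta=\Delta_F$ be the distance from $A$ to $B$. Then $|A|,|B|\le\rho\Delta$. Each leaf belongs to at most $T^2$ forks at each level.

For $s$ a power of two, partition the leaves of $F$ into \emph{$s$-cells}, according to the position of $a$ in the $s$-grid of slopes and the position of $L(x_F)$ in the $s\Delta$-grid of heights. These partitions are nested. A cell is \emph{balanced} if $A$ and $B$ each carry at least a fraction $T^{-4}$ of its mass. Let $s(\omega,F)$ be the supremum of the $s$ for which the $s$-cell of $\omega$ is unbalanced. A small value means that lines very close to $L$ occur substantially on both sides of the fork.

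\begin{lemma}\label{lem:forks}
Let $k$ be regular, let $\ell\ge32/\sigma$, and let $j=k+\ell<d$. With probability $1-O(T^{-\sigma/4})$, at least $\sigma\ell/8$ levels in $(k,j]$ have a fork $F\ni\omega$ with $s(\omega,F)\le T^4\theta_j$. The implied constant depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the set of leaves in $I_i(\omega)$ that have the same $e_j$ as $\omega$. Call $i\in(k,j]$ a \emph{drop} if $\mu(\Omega_i)\le T^{-\sigma/4}\mu(\Omega_{i-1})$. Every drop is good. Given $e_j$ and $I_{i-1}$, at most $T^{\sigma/4}$ choices of $I_i$ avoid a drop. There are at most $2qT^{(\kappa+\eta)\ell}$ possible lines $e_j$ within $I_k$. So the number of intervals at level $j$ in $I_k$ with fewer than $\sigma\ell/4$ drops is at most
\[
2qT^{(\kappa+\eta)\ell}\cdot2^\ell T^{\sigma\ell/2}\le T^{-\sigma/4}\,T^{(1-2\eta)\ell}.
\]

Call a leaf \emph{typical at $i$} if, in all its cells of all its forks at level $i$, its own side carries at least a fraction $T^{-4}$ of the mass. The maximal cells violating this for one side of one fork are disjoint. So the leaves that are not typical at $i$ have mass at most $2T^{-2}$.

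Let $s$ be the largest power of two not exceeding $T^4\theta_j(\omega)$. Each of the following conditions on a level $i$ fails with probability $O(T^{-\sigma/4})$.
\begin{enumerate}
\item The leaf $\omega$ is typical at $i$.
\item The leaves $\omega'\in\Omega_{i-1}$ that are typical at $i$ and have $\theta_j(\omega')\le\theta_j(\omega)$ have mass greater than $T^{-\sigma/4}\mu(\Omega_{i-1})$.
\item For every fork $F\ni\omega$ at level $i$, the grids defining its $s$-cells cut neither the interval $a\pm2\theta_j$ nor the interval $L(x_F)\pm4\theta_j\Delta$.
\end{enumerate}
For the second condition, this follows by sorting the typical leaves of $\Omega_{i-1}$ by $\theta_j$. By Markov's inequality, with probability $1-O(T^{-\sigma/4})$ there are at least $\sigma\ell/8$ drops $i<j$ that meet all three conditions and have $i+1$ good.

At such a drop, the second condition supplies a leaf $\omega'\notin I_i(\omega)$. The ancestors of $\omega$ and $\omega'$ at level $i+1$ form a fork $F$. Both leaves have the same $e_j$, so \eqref{eq:close} and the third condition put them in the same $s$-cell. Both are typical, so this cell and all larger ones are balanced.\qed
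\end{proof}

We need forks that remain balanced at a much finer resolution. Put $\delta=\min(\sigma,p)/100$.

\begin{lemma}\label{lem:plateau}
For each $\ell$, prescribe a positive multiple $U(\ell)$ of $\ell$. If $d$ is large enough, there are $\ell\ge32/\sigma$ and an interval $I^*$ at a regular level $i_0\le d-3U$, where $U=U(\ell)$, such that:
\begin{enumerate}
\item[(a)] For at least half of the levels $i\in(i_0+U,i_0+U+\delta U]$, both $i$ and $i+u_2$ are regular.
\item[(b)] Divide $(i_0,i_0+U]$ into blocks of $\ell$ consecutive levels. With probability at least $1-\delta$ for a random leaf $\omega$ of $I^*$, all but $\delta U/\ell$ blocks contain the level of a fork $F\ni\omega$ with $s(\omega,F)\le T^4\theta_{i_0+2U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell_1<\dots<\ell_{T^3+1}$, starting from $\ell_1\ge32/\sigma$, so that the numbers $n_k=\lfloor\sigma\ell_k/32\rfloor$ satisfy $n_{k+1}\ge2U(\ell_k)$. Call a level $i$ \emph{$k$-critical} for $\omega$ if some fork $F\ni\omega$ at that level has
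\[
T^4\theta_{i+n_{k+1}}<s(\omega,F)\le T^4\theta_{i+n_k}.
\]
These ranges are disjoint, so each level is $k$-critical for at most $T^2$ values of $k$. Fix a $k\le T^3$ for which the expected number of $k$-critical levels is at most $d/T$, and put $\ell=\ell_k$.

Choose $i_0\le d-3U$ and $I^*$ uniformly at random. With probability $1-O(\eta+T^{-\sigma/4})$, a given block satisfies the conclusion of Lemma~\ref{lem:forks} and has fewer than $\sigma\ell/32$ critical levels. Then one of the levels $i$ given by that lemma is not critical and is not among the last $n_k$ levels of the block. Its fork has $s(\omega,F)\le T^4\theta_{i+n_k}$, and therefore $s(\omega,F)\le T^4\theta_{i+n_{k+1}}\le T^4\theta_{i_0+2U}$. Markov's inequality now shows that, with positive probability, $i_0$ is regular and both (a) and (b) hold.\qed
\end{proof}

\section{Going around a rectangle}

Take $\ell$, $U$ and $I^*$ from Lemma~\ref{lem:plateau}, and condition $\mu$ on $I^*$. From now on, forks lie in $I^*$ and have levels in $(i_0,i_0+U]$. Put
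\[
b=\lceil\ell/\delta\rceil,\qquad M=T^{(1-\eta)b}.
\]
All remaining constants may depend on $T$ and $\ell$, but not on $U$. Since the function $U(\ell)$ was arbitrary, we may assume that $U$ is large in terms of them.

A \emph{slope pair} $S$ of scale $s$, a power of two, consists of two intervals $S_0,S_1$ of the $s$-grid of slopes, with left endpoints $a_0$ and $a_0+\Theta$, where $s\le\rho\Theta$. We also write $S_0$, $S_1$ and $S$ for the sets of leaves with slopes in these intervals and in their union. The \emph{height} of a leaf of $S$ is $L(X)-a_0X$, where $X$ is the midpoint of the leaf.

For a fork $F=(A,B)$, put $\tau=\Theta\Delta$. A \emph{rectangle} $R$ of $F$ and $S$ consists of the leaves of $F\cap S$ whose heights lie in one interval $V$ of the $M\tau$-grid. The $\tau$-grid of heights divides $R$ into \emph{strips}. The $\rho\tau$-grid divides each of $R\cap A$ and $R\cap B$ into \emph{tiles}. The height of a leaf of $R$ equals
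\begin{equation}\label{eq:height}
\bigl(L(x_F)-a_0x_F\bigr)+(a-a_0)(X-x_F).
\end{equation}
The last term is within $3\rho\tau$ of $\tau$ on $B\cap S_1$, and within $3\rho\tau$ of zero on the rest of $R$. This difference is the vertical translation described in the introduction.

\begin{lemma}\label{lem:flat}
Let $\gamma>0$. Suppose that for some $r,r'\in[\gamma,1-\gamma]$, both sums
\[
\sum_{s\text{-cells }Q\subseteq R}|\mu(Q\cap B)-r\mu(Q)|,\qquad
\sum_{\text{tiles }Q\subseteq R}|\mu(Q\cap S_1)-r'\mu(Q)|
\]
are at most $\gamma^3\mu(R)/M$. Then every strip whose interval is at distance at least $5\tau$ from the ends of $V$ has mass at most $50\mu(R)/M$.
\end{lemma}

\begin{proof}
Give the four classes $A\cap S_0$, $B\cap S_0$, $A\cap S_1$, $B\cap S_1$ the weights $(1-r)(1-r')$, $r(1-r')$, $(1-r)r'$, $rr'$. Let $\nu_{A0}(J)$ be the mass of the leaves of $R\cap A\cap S_0$ with heights in $J$, divided by the weight of that class. Define $\nu_{B0}$, $\nu_{A1}$ and $\nu_{B1}$ similarly. Put $\epsilon=\mu(R)/M$.

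Let $J\subset V$ be an interval at distance at least $2\tau$ from the ends of $V$, and let $J^+$ be $J$ extended by $7\rho\tau$ at each end. Consider the union of the $s$-cells containing a leaf counted by $\nu_{A0}(J)$. By \eqref{eq:height}, this union lies in $R$, and its leaves in $B$ have heights in $J^+$. The first hypothesis gives $\nu_{A0}(J)\le\nu_{B0}(J^+)+\epsilon$. In the same way,
\begin{gather*}
\nu_{B0}(J)\le\nu_{A0}(J^+)+\epsilon,\\
\nu_{A1}(J)\le\nu_{B1}(J^++\tau)+\epsilon,\qquad
\nu_{B1}(J)\le\nu_{A1}(J^+-\tau)+\epsilon .
\end{gather*}
Using tiles instead of cells gives such inequalities, with no translation, in both directions between $\nu_{A0}$ and $\nu_{A1}$, and between $\nu_{B0}$ and $\nu_{B1}$.

Compose four of these inequalities around the cycle of classes, in either direction. Since $28\rho<1/2$, each of the four measures $\nu$ satisfies
\[
\nu[y,y']\le\nu[y+\tfrac\tau2,y'+\tfrac{3\tau}2]+4\epsilon,\qquad
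\nu[y,y']\le\nu[y-\tfrac{3\tau}2,y'-\tfrac\tau2]+4\epsilon,
\]
whenever $y,y'\in V$ are at least $4\tau$ from its ends. For $y'\ge y+\tau/2$, cancelling the common parts gives
\[
\nu[y,y+\tfrac\tau2)\le\nu(y',y'+\tfrac{3\tau}2]+4\epsilon,\qquad
\nu(y'-\tfrac\tau2,y']\le\nu[y-\tfrac{3\tau}2,y)+4\epsilon .
\]
Cover the strip's interval by three half-open intervals of length $\tau/2$. Since $|V|>M\tau/2$, each can be compared with at least $M/10$ disjoint intervals on the longer side of the strip. So each has measure at most $10\nu(V)/M+4\epsilon$. Multiply by the class weights and sum.\qed
\end{proof}

Call two fork levels $i<i'$ \emph{separated} if $(i,i']$ contains at least $b+2$ good levels. If intersecting forks $F,F'$ have these levels, then Lemma~\ref{lem:good} gives $M\Delta_{F'}\le\rho\Delta_F$. So for a fixed $S$, a rectangle at level $i'$ that meets a rectangle at level $i$ lies within one of its tiles, and hence within one of its strips.

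Classify forks by the index of their level among the good levels, modulo $b+2$, and by the positions of $A$ and $B$ among the grandchildren of their grandparent. This divides the rectangles of $S$ into at most $T^4(b+2)$ \emph{nested families}. Within a family, any two rectangles are disjoint or one lies in a tile of the other.

\begin{proof}[of Proposition~\ref{prop:main}]
We show that a constant fraction of the leaves lie in many strips to which Lemma~\ref{lem:flat} applies, and then that few leaves can do so.

Choose $N\ge\delta U/(5u_2)$ of the levels in Lemma~\ref{lem:plateau}(a), at least $2u_2$ apart. Put $j^*=i_0+\lfloor(1+2\delta)U\rfloor$, so that $i+2u_2\le j^*$ for each chosen $i$. Let $\pi$ be the sum of the measures of Lemma~\ref{lem:pairs}, over all intervals in $I^*$ at the chosen levels. It is symmetric and does not depend on the grids. Its mass is at least $pN$, and its marginals are at most $N\mu$.

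The \emph{scale} of a pair $(\omega,\omega')$ is the largest power of two $s\le\rho|a-a'|/2$. The intervals of the $s$-grid containing $a$ and $a'$ form a slope pair $S$, with $|a-a'|/2\le\Theta\le5s/\rho$. By \eqref{eq:pairs}, the pairs with a given first leaf and a given scale all come from one chosen level. So for every set $\mathcal B$,
\begin{equation}\label{eq:charge}
\pi\{(\omega,\omega'):(\omega,s)\in\mathcal B\}\le\int\#\{s:(\omega,s)\in\mathcal B\}\,d\mu(\omega),
\end{equation}
and likewise for the second leaf. We impose six conditions on the pairs. Each discards mass at most $pN/8$, in expectation over the grids.

\smallskip\noindent
\emph{1. The leaf $\omega$ has the property in Lemma~\ref{lem:plateau}(b).} This discards at most $\delta N$.

\smallskip\noindent
\emph{2. Both $S_0$ and $S_1$ have mass at least $T^{-3U}$.} We have $\theta_{j^*}\le|a-a'|/T\le400s/T$. So except with probability at most $800/T$, the grid interval containing $a$ also contains the slope of $e_{j^*}$. There are at most $T^{2U}$ possible lines $e_{j^*}$. For each, the dyadic intervals of mass less than $T^{-3U}$ that contain its slope are nested. All these intervals together have mass at most $T^{-U}$. The same argument applies to $\omega'$.

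\smallskip\noindent
\emph{3. The intervals $S_0,S_1$ lie in one interval of the $Ds$-grid, and each has at least a fraction $\xi$ of its mass.} The first requirement rarely fails if $D$ is a large constant power of two. Given condition~2, a leaf can violate the second requirement at no more than $3U\log T\cdot\log_2D/\log(1/\xi)$ scales. By \eqref{eq:charge}, a small constant $\xi$ suffices.

Call a slope pair \emph{admissible} if it satisfies conditions 2 and 3. Each of its intervals has at most a fraction $1-\xi$ of the mass of the enclosing $Ds$-interval. So a leaf belongs to admissible pairs at only $O(U)$ scales, and to at most $D$ of them at each scale. In particular,
\begin{equation}\label{eq:adm}
\sum_{S\text{ admissible}}\mu(S)=O(U).
\end{equation}

\noindent
\emph{4. In every rectangle of $S$ containing $\omega$, the one of $S_0,S_1$ that contains $\omega$ carries at least a fraction $\gamma$ of the mass, and the same holds for $\omega'$.} In a nested family, the maximal rectangles violating this for $S_0$ are disjoint, as are those for $S_1$. So the violating leaves have mass at most $2\gamma T^4(b+2)\mu(S)$. By \eqref{eq:charge} and \eqref{eq:adm}, a small constant $\gamma\le T^{-4}$ suffices.

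\smallskip
Fix a power of two $D'\ge M^2$. For a leaf of a fork, let $r_s$ be the fraction of the mass of its $s$-cell that lies in $B$. Call a rectangle $R$ \emph{stable} if
\[
\int_R|r_s-r_{D's}|\,d\mu\le\gamma^3\mu(R)/M,
\]
and the hypothesis of Lemma~\ref{lem:flat} about tiles holds with $r'=\mu(R\cap S_1)/\mu(R)$.

\smallskip\noindent
\emph{5. The leaf $\omega$ lies in at most $\delta U/\ell$ unstable rectangles of $S$.} For each fork, the functions $r_s$ form a bounded martingale. Orthogonality of its increments gives
\[
\sum_s\int_F(r_s-r_{D's})^2\,d\mu\le\mu(F)\log_2D',
\]
and we have $\sum_F\mu(F)\le T^2U$. Similarly, for a rectangle $R$, consider the conditional expectation of the indicator of $S_1$ on its tiles, minus $r'$, extended by zero outside $R$. Within a nested family, these functions are projections of that indicator onto mutually orthogonal subspaces. So their squared norms sum to at most $\mu(S)$. By Cauchy--Schwarz and \eqref{eq:adm}, the masses of the unstable rectangles of all admissible pairs sum to $O(U)$. By Markov's inequality and \eqref{eq:charge}, this condition discards mass $O(1)$.

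\smallskip\noindent
\emph{6. For all but $\delta U/\ell$ forks containing $\omega$, its height is at least $10\tau$ from the ends of $V$, and its rectangle lies within its $D's$-cell.} Within the rectangle, slopes differ from $a$ by at most $2\Theta$, and values at $x_F$ differ from $L(x_F)$ by at most $(M+3)\tau$. So each fork fails with probability at most an absolute constant times $1/M$. There are at most $T^2U$ forks containing $\omega$, and $M\ge T^{50\ell}$. Apply Markov's inequality.

\smallskip
Fix grids for which the surviving pairs have mass at least $pN/4$. Their first leaves form a set of mass at least $p/4$.

Consider a surviving pair. All but $3\delta U/\ell$ blocks contain a fork from condition~1 that is not among the exceptions in conditions 5 and 6. Let $R$ be its rectangle containing $\omega$. Since $T^4\theta_{i_0+2U}<D's$, the $D's$-cell containing $R$ is balanced. So $r_{D's}$ has a constant value $r\in[\gamma,1-\gamma]$ on $R$.

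The two leaves of the pair share an interval $I$ at a level greater than $i_0+U$, which lies within one side of the fork. By \eqref{eq:pairs}, their heights differ by at most $6\Theta|I|\le\tau$. Thus $\omega'\in R$, and condition~4 gives $r'\in[\gamma,1-\gamma]$. By Lemma~\ref{lem:flat}, the strip of $\omega$ is \emph{light}, meaning that its mass is at most $50\mu(R)/M$.

Choose such forks greedily so that their levels are separated. Apart from at most $\eta U$ levels that are not good and $3\delta U$ levels in exceptional blocks, each choice uses up at most $b+2+2\ell\le(1+3\delta)b$ levels. So we obtain $K=\lceil(1-8\delta)U/b\rceil$ forks. Call a leaf of $S$ \emph{$S$-light} if $\theta_{j^*}\le\Theta$ and it lies in light strips of $S$ at $K$ separated levels. We have shown that the leaves that are $S$-light for some admissible $S$ have mass at least $p/4$.

We now bound this mass from above. Fix $S$, the $K$ levels, and the line $e=e_{j^*}$. By \eqref{eq:close} and \eqref{eq:height}, an $S$-light leaf with this line, lying in a fork $F$, has height within $4\tau$ of $e(x_F)-a_0x_F$. So such leaves use at most $20$ strips of each fork.

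Let $Y_k$ be the union of the light strips that these leaves use at the $k$th level, and put $Y_0=S$. The rectangles containing the strips of $Y_{k+1}$ lie within $Y_k$, and cover each leaf at most $T^2$ times. Hence
\[
\mu(Y_{k+1})\le\frac{1000T^2}{M}\,\mu(Y_k)\le T^{-(1-2\delta)b}\mu(Y_k),
\]
and so $\mu(Y_K)\le T^{-(1-10\delta)U}\mu(S)$.

There are at most $2^U$ choices of levels. The line $e$ belongs to $W(g_{j^*},I^*)$, so it has at most $2qT^{(\kappa+3\delta)U}$ possible values. By \eqref{eq:adm},
\[
p/4\le O(U)\cdot2^U\,T^{-(\sigma-13\delta)U}.
\]
This is false for large $U$. Therefore $\kappa\ge1$, which proves the proposition.\qed
\end{proof}

The main theorem follows by summing over a hierarchy.

\begin{theorem}\label{thm:main}
Fix $w$ and $\varepsilon>0$, and let weights be linear functions of a parameter. A matroid of branchwidth at most $w$ with $m$ elements has $O(m^{1+\varepsilon})$ parametric minimum-weight bases. A connected multigraph of treewidth at most $w$, with $n$ vertices and $m$ edges, has $O(mn^\varepsilon)$ parametric minimum spanning trees.
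\end{theorem}

\begin{proof}
Assume $\varepsilon<1$. Take the hierarchy of Lemma~\ref{lem:balance}, and an interval containing all crossings. The depth is $O(\log m)$, so we can fix $\lambda>1$, depending only on $\varepsilon$, such that every window at a node $P$ has size $O(|P|m^\varepsilon)$. By Proposition~\ref{prop:main}, each strand of $P$ has $O(|P|m^{3\varepsilon})$ vertices.

Two strands with $v$ and $v'$ vertices, which never follow the same line at the same time, cross at most $v+v'+1$ times. So there are $O(|P|m^{3\varepsilon})$ events at $P$, and $O(m^{1+3\varepsilon}\log m)$ events in all. Every change of the optimal basis is an event at some node. Rescaling $\varepsilon$ proves the first claim.

The multigraph has at most $wn$ classes of parallel edges, and their lower envelopes have fewer than $m$ vertices in total. Cut the parameter axis into $O(m/n)$ parts, each containing at most $n$ of these vertices. In each part only $O(n)$ edges appear on the envelopes, so the first claim gives $O(n^{1+\varepsilon})$ trees there.\qed
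\end{proof}

The \emph{bottleneck function} of two vertices $s,t$ gives, for each parameter value, the minimum over $s$--$t$ paths of the largest weight on the path. A \emph{min--max expression} of size $n$ is a formula with $n$ leaves, each a linear function, and with $\min$ and $\max$ as its operations.

\begin{corollary}\label{cor:bottleneck}
In a multigraph of bounded treewidth, every bottleneck function has $O(mn^\varepsilon)$ breakpoints. A min--max expression of size $n$ has $O(n^{1+\varepsilon})$ breakpoints.
\end{corollary}

\begin{proof}
The bottleneck function is the weight of the minimum spanning tree, minus the corresponding weight after $s$ and $t$ are identified. The identification increases treewidth by at most one. An expression is the bottleneck function of a series-parallel multigraph, with $\max$ as series composition and $\min$ as parallel composition.\qed
\end{proof}

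\section{Cutting corners}

To show that these bounds cannot be reduced to $n\log^{O(1)}n$, we adapt the halving line constructions of T\'oth~\cite{Toth} and Nivasch~\cite{Niv} to expressions.

\begin{theorem}\label{thm:lower}
There are min--max expressions of size $O(n)$ with $n2^{\Omega(\sqrt{\log n})}$ concave vertices. There are simple series-parallel graphs with $O(n)$ vertices that have this many parametric minimum spanning trees, and a bottleneck function with this many breakpoints.
\end{theorem}

\begin{proof}
We maintain an expression $f$ of size $k$, with its leaves colored red and blue, and $v$ \emph{marked} concave vertices. Exactly two leaf lines pass through each marked vertex, one of each color. Start with the minimum of two crossing lines, so that $k=2$ and $v=1$.

Put $K=\lceil9v/k\rceil$ and take $\epsilon>0$ small. For $0\le i<K$, form a copy of $f$ with its red lines raised by $i\epsilon$ and its blue lines lowered by $i\epsilon$. Let $g$ be the maximum of these copies. Write the red and blue lines at a marked vertex as $y+z$ and $y-z$, where $y$ and $z$ are linear functions. Near this vertex,
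\[
g=y-\min_{0\le i<K}|z+i\epsilon|,
\]
a zigzag with $K$ peaks. For $0<\epsilon'<\epsilon/2$, the line $y-\epsilon'$ crosses this zigzag $2K$ times.

Take the maximum of this line and two steep lines, chosen so that the result equals $y-\epsilon'$ where $-K\epsilon\le z\le\epsilon$ and lies above $g$ elsewhere. The new expression is the minimum of $g$ and these $v$ functions. Color all leaves of $g$ red and all new leaves blue, and mark the $2Kv$ crossings. For generic choices of the offsets $\epsilon'$ and the steep lines, no third leaf line passes through any of them.

The new size is $Kk+3v\le4Kk/3$, so the ratio $v/k$ grows by a factor between $3/2$ and $2$. After $t$ rounds, the size is $2^{O(t^2)}$ and the ratio is $2^{\Omega(t)}$. Stop at the last size $k\le n$. Place $\lfloor n/k\rfloor$ translated copies side by side, cut each off by taking its minimum with two steep lines, and take the maximum of the results.

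In the corresponding series-parallel multigraph, subdivide every edge into two edges of the same weight. This gives a simple graph with the same bottleneck function. That function is the minimum spanning tree weight minus another concave function. So each of its concave vertices is a breakpoint of the minimum spanning tree weight.\qed
\end{proof}

\section{Conclusions}

For every fixed treewidth of at least two, the largest number of parametric minimum spanning trees of an $n$-vertex simple graph lies between $n2^{\Omega(\sqrt{\log n})}$ and $n^{1+o(1)}$. The same holds for breakpoints of bottleneck functions, which answers Eppstein's question about them in the sparse case. Our proof argues by contradiction from an extremal exponent, and gives no explicit rate for the $o(1)$ term.

We have not improved Dey's bound for arbitrary graphs, or for planar graphs. Bounded width is essential in Lemma~\ref{lem:system}, where the number of strands at a node must be negligible compared with $T$. This is what lets a single sequence of strands account for nearly all of the growth. A piece of a planar graph with $n$ edges can need $\sqrt n$ strands. Do planar graphs also have only $n^{1+o(1)}$ parametric minimum spanning trees?

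\begin{thebibliography}{11}

\bibitem{Dey}
T.~K. Dey. Improved bounds for planar $k$-sets and related problems. \emph{Discrete Comput. Geom.} 19:373--382, 1998.

\bibitem{EK}
M.~Einsiedler and A.~Katok. Invariant measures on $G/\Gamma$ for split simple Lie groups $G$. \emph{Comm. Pure Appl. Math.} 56:1184--1221, 2003.

\bibitem{Epp98}
D.~Eppstein. Geometric lower bounds for parametric matroid optimization. \emph{Discrete Comput. Geom.} 20:463--476, 1998.

\bibitem{Epp21}
D.~Eppstein. A stronger lower bound on parametric minimum spanning trees. \emph{Algorithmica} 85:1738--1753, 2023. arXiv:2105.05371.

\bibitem{Gu}
Q.~Gu. Planar $k$-sets and halving lines: the exponent is one. Preprint, December 2026, as cited in~\cite{HL}.

\bibitem{Gus}
D.~Gusfield. Bounds for the parametric minimum spanning tree problem. In \emph{Proc. Humboldt Conf. on Graph Theory, Combinatorics and Computing}, 1979.

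\bibitem{HL}
A.~F. Holmsen and D.~Lee. A polynomial lower bound for halving pseudolines. arXiv:2612.34200, 2026.

\bibitem{Niv}
G.~Nivasch. An improved, simple construction of many halving edges. In \emph{Surveys on Discrete and Computational Geometry}, Contemp. Math. 453, pages 299--305, 2008.

\bibitem{OAI}
OpenAI. A power saving for planar halving lines. Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{RS}
N.~Robertson and P.~D. Seymour. Graph minors X: Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52:153--190, 1991.

\bibitem{Toth}
G.~T\'oth. Point sets with many $k$-sets. \emph{Discrete Comput. Geom.} 26:187--194, 2001.

\end{thebibliography}
\end{document}
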